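\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Dg}{\mathsf{Dg}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathbb{R}\mathsf{Hom}}
\newcommand{\uHom}{\underline{\mathsf{Hom}}}
\newcommand{\Cyl}{\mathsf{Cyl}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathrm{id}}
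\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\uk}{\underline{k}}
\newcommand{\too}{\longrightarrow}

\title[A closed monoidal model for non-commutative motives]
{Injective dg categories and a closed monoidal model\\ for non-commutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cisinski and Tabuada endowed localizing motives with a symmetric monoidal structure, modeled on presheaves of spectra. We show that this structure, together with its internal Hom, comes from a proper symmetric monoidal model structure on the $\infty$-category of dg categories itself. Its fibrant objects are the dg categories $X$ for which $\rep(-,X)$ is exact below a fixed cardinal. We also construct a Quillen model for motives on the ordinary category of dg categories, and prove that no model structure with the same weak equivalences is compatible with the underived tensor product. We deduce: (1) a formula for the morphisms between any two motives as the $K$-theory of one dg category of bimodules; (2) a description of all localizing motives in the style of Kontsevich; (3) a weakening of the colimit hypothesis in the universal property.
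\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Non-commutative motives}
Let $k$ be a non-zero commutative ring. Tabuada \cite{Duke} attached to every small dg category $A$ over $k$ its \emph{localizing motive} $\U(A)$, an object of a stable homotopy theory $\Mot$. The functor $\U$ is initial among those which invert Morita equivalences, preserve filtered homotopy colimits, and turn exact sequences into distinguished triangles. A dg functor inverted by $\U$ is called a \emph{motivic equivalence}.

The main theorem of Cisinski and Tabuada \cite[Theorem~7.5]{CT} makes $\U$ a symmetric monoidal functor, universal as such, and provides a symmetric monoidal Quillen model for $\Mot$. The objects of that model are spectra of simplicial presheaves. Morphisms out of $\U(A)$ are computed in \cite[Theorem~8.2]{CT} when $A$ is smooth and proper, and the general case is singled out there as a fundamental problem.

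\subsection*{Earlier work}
The theorem was carried over to stable $\infty$-categories in \cite{BGT,BGT2,HSS}. Two later results are closest to ours.

Ramzi, Sosnilo and Winges \cite[Theorem~1.5 and Appendix~B]{RSW} proved that $\U$ is the symmetric monoidal Dwyer--Kan localization at the motivic equivalences. They use the structure of a category of cofibrant objects, with the fully-faithful functors as cofibrations. Such a structure has no fibrations, and so provides no resolutions with which to derive the internal Hom.

Efimov \cite{Efimov} proved that $\Mot$ is rigid. He computed morphisms out of nuclear categories as inverse limits, and morphisms out of countably presented categories through functors into Calkin categories. For instance, over the sphere spectrum and for $A$ countable,
$$\RHom(\U(A),\U(B))\simeq\K\big(\Fun^{\mathrm{ex}}(A,\mathrm{Calk}^2_{\omega_1}(B))\big)[-2]\,.$$
His proof rests on injectivity properties of Calkin categories and on his work on sequential inverse limits \cite{Efimov2}. The idea of computing morphisms by means of injective targets comes from there.

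\subsection*{Injective dg categories}
Let $\Dg$ be the $\infty$-category of small dg categories up to Morita equivalence, and $\rep(-,-)$ its internal Hom. Fix any regular uncountable cardinal $\kappa>|k|$, and let $I$ be the set of fully-faithful functors between dg categories of size less than $\kappa$.

We call a dg category $X$ \emph{injective} if, for every $A\to A'$ in $I$ and every $F:A\to X$, the functor $F\oplus F[1]$ extends to $A'$. It turns out to be equivalent to ask that $\rep(-,X)$ preserves exact sequences of size less than $\kappa$. More generally, we call $p:X\to Y$ a \emph{fibration} if, for every lifting problem $s$ of an element of $I$ against $p$, the problem $s\oplus s[1]$ has a solution. These definitions mention neither $K$-theory nor invariants. Our main result says that they determine the closed symmetric monoidal theory of motives.

\begin{theorem}[see Theorems~\ref{thm:closed}, \ref{thm:model} and \ref{thm:Quillen}]\label{thm:intro1}
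The $\infty$-category $\Dg$, with the derived tensor product, carries a proper cofibrantly generated symmetric monoidal model structure whose cofibrations are generated by $I$ and whose fibrations are those just defined. Moreover:
\begin{itemize}
\item[(i)] the weak equivalences are the motivic equivalences, and the localization functor is $\U:\Dg\to\Mot$;
\item[(ii)] for $X$ injective and $A$ cofibrant (for example, any $A$ of size less than $\kappa$), the canonical map
$$\U(\rep(A,X))\too\uHom(\U(A),\U(X))$$
is an equivalence.
\end{itemize}
\end{theorem}

The fact that $\U$ is a localization is the theorem of \cite{RSW}; we include a short proof because the linear case is only sketched there. The new assertions are the model structure, with its explicit fibrations, and (ii). The main step is Proposition~\ref{prop:continuity}: for $X$ injective, $\K(\rep(-,X))$ sends chains of cofibrations of arbitrary length to limits.

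\subsection*{Quillen models}
The strongest statement one could hope for is that the ordinary category $\dgcat$, with its usual tensor product, is a symmetric monoidal Quillen model for $\Mot$. The underlying homotopy theory can indeed be modeled in this way, but the tensor product has to be derived.

\begin{theorem}[see Theorems~\ref{thm:Quillen} and \ref{thm:nogo}]
The category $\dgcat$ carries a left proper combinatorial stable Quillen model structure which presents $\Mot$. Its weak equivalences are the motivic equivalences, and its fibrant objects are the injective Morita fibrant dg categories. No model structure on $\dgcat$ with these weak equivalences satisfies the pushout product axiom for the underived tensor product.
\end{theorem}

The cardinal $\kappa$ cannot be removed either; see Remark~\ref{rk:kappa}. We now turn to the applications.

\subsection*{Non-connective $K$-theory}
Every dg category $B$ has an explicit functorial injective resolution $B\to R_\kappa(B)$; see \S\ref{sub:resolution}.

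\begin{corollary}[see Corollary~\ref{cor:Hom}]
Let $A$ and $B$ be arbitrary small dg categories, and choose $\kappa$ larger than the size of $A$. Then
$$\RHom(\U(A),\U(B))\simeq\K(\rep(A,R_\kappa(B)))\,.$$
\end{corollary}

The resolution is transfinite, so Efimov's formula is more economical when $A$ is countable. The gain is that no hypothesis on $A$ remains, and that any injective resolution may be used.

\subsection*{Kontsevich's description of motives}
Kontsevich's mixed motives are built from smooth proper dg categories, with $K$-theory of bimodules as morphisms, by formally adding cones and summands. They embed in $\Mot$ by \cite[\S8.2]{CT}. If one starts from cofibrant injective dg categories instead, one obtains all of $\Mot$, and nothing has to be added; see Corollary~\ref{cor:Kontsevich}.

\subsection*{Filtered colimits}
In the universal property of $\U$, preservation of filtered colimits can be replaced by a condition on objects alone: the value on $A$ should be the colimit of the values on the full subcategories of $A$ with finitely many objects; see Corollary~\ref{cor:universal}.

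\section{Preliminaries}

\subsection{Notations}
The ring $k$ and the cardinal $\kappa$ are fixed as above. We use $\infty$-categories as in \cite{HTT}. A \emph{chain} of length $\lambda$ is a diagram $(A_\alpha)_{\alpha\leq\lambda}$ such that $A_\beta=\colim_{\alpha<\beta}A_\alpha$ for every limit ordinal $\beta\leq\lambda$. A \emph{tower} is the dual notion. We write $i\square j$ for the pushout product of two morphisms and $\K$ for non-connective $K$-theory.

\subsection{Dg categories}
We refer to \cite[\S\S2--3]{CT} and \cite{Toen,Cohn} for the following facts. The localization $\Dg$ of $\dgcat$ at the Morita equivalences is pointed and compactly generated by the finite dg cells, and $\dgcat\to\Dg$ preserves filtered colimits. The derived tensor product, written $\otimes$, makes $\Dg$ closed symmetric monoidal, with unit $\uk$ and internal Hom $\rep$. The space $\Map(A,B)$ is the space of objects of $\rep(A,B)$.

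The functor $A\mapsto\perf(A)$ identifies $\Dg$ with the $\infty$-category of small idempotent complete $k$-linear stable $\infty$-categories. When working in $\Dg$ we make this identification, and call morphisms functors. Limits are computed on underlying $\infty$-categories. The derived $\infty$-category $\cD(-)$ of a colimit is the limit of the derived $\infty$-categories along the restriction functors.

The cofiber of $A\to B$ is the idempotent completion of the Verdier quotient of $B$ by the thick subcategory generated by the image. A functor $q:B\to C$ is a \emph{quotient functor} if it is the cofiber of $\ker(q)\to B$, and then $\ker(q)\to B\to C$ is an \emph{exact sequence}. Exact sequences are stable under filtered colimits and under tensoring with any object.

A dg category is \emph{$\kappa$-small} if it has fewer than $\kappa$ objects and morphisms. Let $\Dg_\kappa\subset\Dg$ be the essential image of these. It is closed under tensor products, thick subcategories and $\kappa$-small colimits. Each of its objects is represented by a $\kappa$-small dg cell, which is the $\kappa$-small directed union of its finite subcomplexes. In particular these objects are $\kappa$-compact.

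\subsection{Localizing motives}\label{sub:motives}
A functor $L$ from $\Dg$ or $\Dg_\kappa$ to a stable $\infty$-category is \emph{localizing} if it preserves zero objects and sends exact sequences to cofiber sequences. We do not include any condition on colimits in this term. Recall that the homotopy class of $L(F)$ then depends only on the class $[F]\in K_0(\rep(A,B))$, and does so additively. We also use the term for contravariant functors to spectra, regarded as functors to $\Sp^\op$.

Let $\mathcal P$ be the $\infty$-category of presheaves of spectra on the compact objects of $\Dg$, and put $h(A)=\Sigma^\infty_+\Map(-,A)$. Each $M\in\mathcal P$ has a unique extension $\widehat M:\Dg^\op\to\Sp$ which sends filtered colimits to limits, namely $\widehat M(A)=\RHom(h(A),M)$. Then $\Mot$ is the reflective subcategory of those $M$ for which $\widehat M$ is localizing, and $\U(A)$ is the reflection of $h(A)$; see \cite{Duke,BGT,HSS}. Thus
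$$\RHom(\U(A),M)=\widehat M(A)\qquad\text{for }M\in\Mot\,.$$
The functor $\U$ is symmetric monoidal \cite[Theorem~7.5]{CT}, and $\RHom(\U(\uk),\U(A))\simeq\K(A)$ by \cite[Theorem~7.16]{CT0}.

\begin{lemma}\label{lem:small}
Every exact sequence is a $\kappa$-filtered colimit of exact sequences in $\Dg_\kappa$. The motives $\U(T)$ with $T\in\Dg_\kappa$ are $\kappa$-compact.
\end{lemma}
\begin{proof}
Represent the sequence by a full dg subcategory $A\subset B$. Write $B$ as the union of its $\kappa$-small dg subcategories $B'$, and use the full subcategories $A\cap B'\subset B'$. This proves the first claim. It follows that $M\in\mathcal P$ lies in $\Mot$ as soon as $\widehat M$ is localizing on $\Dg_\kappa$. Since $h(T)$ is $\kappa$-compact for $T\in\Dg_\kappa$, the subcategory $\Mot$ is closed under $\kappa$-filtered colimits. Hence the reflection preserves $\kappa$-compact objects.
\end{proof}

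\subsection{Dense subcategories}
Thomason \cite[Theorem~2.1]{Thomason} proved that an object of an essentially small triangulated category lies in a given dense strictly full triangulated subcategory if and only if its class comes from $K_0$ of that subcategory. We use this in the following form.

\begin{theorem}[Thomason]\label{thm:Thomason}
Let $q:B\to C$ be a quotient functor. An object $c$ is in the essential image of $q$ if and only if $[c]$ is in the image of $K_0(B)$. In particular $c\oplus c[1]$ always is, and $q$ is essentially surjective if $\K(\ker(q))=0$.
\end{theorem}

\subsection{Model structures}
A model structure on an $\infty$-category \cite{MG} consists of three classes of morphisms satisfying Quillen's axioms, where the lifting axiom asks that the space of diagonal fillers be non-empty. It is symmetric monoidal if the unit is cofibrant and the pushout product axiom holds. We use the small object argument \cite[Proposition~1.4.7]{DAGX}: given a set $J$ of morphisms in a presentable $\infty$-category, every morphism factors as a transfinite composition of cobase changes of elements of $J$, followed by a morphism with the right lifting property against $J$.

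\section{Fully-faithful functors}
This section collects the constructions on dg categories needed later: pushouts, cylinders, and a dg category $Z$ with vanishing invariants which has $\uk$ as a quotient.

\subsection{Pushouts}
\begin{lemma}\label{lem:ff}
Fully-faithful functors in $\Dg$ are stable under retracts, transfinite compositions, cobase changes and pushout products.
\end{lemma}
\begin{proof}
The first two cases are clear. Let $i:A\to B$ be fully-faithful and $f:A\to A'$ arbitrary. Let $i':A'\to B'$ and $g:B\to B'$ be the functors to the pushout. In $\cD(B')=\cD(B)\times_{\cD(A)}\cD(A')$ we have
$$i'_!(w)=(i_!f^*w,\,w)\,,\qquad
g_!(y)=\big(y\amalg_{i_!i^*y}i_!f^*f_!i^*y,\ f_!i^*y\big)\,,$$
as one checks by mapping these pairs to an arbitrary pair and using $i^*i_!\simeq\id$. The first formula shows that $i'$ is fully-faithful. The second shows that composition induces an equivalence
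\begin{equation}\label{eq:BC}
B(i-,b)\otimes^{\mathbb L}_A A'(a',f-)\simeq B'(a',b)\qquad(a'\in A',\ b\in B)\,.
\end{equation}

Now let $j:C\to D$ be fully-faithful too, and let $Q$ be the source of $i\square j$. It is generated by $A\otimes D$ and $B\otimes C$, which embed fully in both $Q$ and $B\otimes D$. By \eqref{eq:BC},
$$Q((a,d),(b,c))\simeq\big(B(-,b)\otimes C(-,c)\big)\otimes^{\mathbb L}_{A\otimes C}\big(A(a,-)\otimes D(d,-)\big)\,.$$
Composition identifies this with $B(a,b)\otimes D(d,c)$. Morphisms in the other direction are treated by exchanging $i$ and $j$.
\end{proof}

In particular, a localizing functor preserves pushouts along fully-faithful functors.

\subsection{Cones and cylinders}
Let $\sigma=-\otimes\mathbb Z^{(\mathbb N)}$. Consider the smallest additive subcategory of abelian groups, not necessarily full, which contains $\mathbb Z$, is stable under $\sigma$, and contains the standard isomorphisms $V\oplus\sigma V\cong\sigma V$ and their inverses. It is countable and its groups of morphisms are torsion-free. Let $\Gamma$ be its base change to $k$.

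Then $\Gamma$ is $k$-flat and $\kappa$-small, and the object $e=\mathbb Z$ defines a fully-faithful functor $\uk\to\Gamma$. Since $\id\oplus\sigma\cong\sigma$, every localizing functor vanishes on each $\Gamma\otimes A$ in its domain. We put $S=\Gamma/\uk$.

The next construction is a small dg version of the cylinder of \cite{RSW0}, which is based on Tamme's lax pullbacks \cite{Tamme}.

\begin{lemma}\label{lem:cyl}
Every dg functor $f:A\to B$ factors in $\dgcat$ as $A\to\Cyl(f)\to B$, where the first functor is fully-faithful in $\Dg$ and the second is a quotient functor with kernel $\Gamma\otimes A$. If $A$ and $B$ are $\kappa$-small, so is $\Cyl(f)$.
\end{lemma}
\begin{proof}
We may assume that $B$ is non-empty. Form the dg category $G$ with the two full subcategories $B$ and $\Gamma\otimes A$, and with
$$G(b,(\gamma,a))=\Gamma(e,\gamma)\otimes_k B(b,fa)\,,\qquad G((\gamma,a),b)=0\,.$$
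The sequence $\Gamma\otimes A\to G\to B$ is exact. Let $\Cyl(f)$ be the dg category of twisted complexes over $G$ which are either an object $b$ or the fiber of a closed morphism $b\to(\gamma,a)$ of degree zero. It is Morita equivalent to $G$, and projection to $b$ is a dg functor to $B$.

Send $a$ to the fiber of $1\otimes\id:fa\to(e,a)$, and a morphism $u$ to the diagonal matrix with entries $fu$ and $u$. On morphisms this is the quasi-isomorphism from $A(a,a')$ to the homotopy fiber of $(\id,-f):B(fa,fa')\oplus A(a,a')\to B(fa,fa')$.
\end{proof}

\subsection{Loops}
The following is a variant of Grayson's construction with binary complexes \cite{Grayson,KW}, which is also used in \cite{RSW0,RSW}.

\begin{proposition}\label{prop:Z}
There is an exact sequence $O\to Z\xrightarrow{\pi}\uk$ in $\Dg_\kappa$ such that every localizing functor vanishes on each $Z\otimes A$ in its domain.
\end{proposition}
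\begin{proof}
Let $P$ be the $k$-linear category with objects $h_0,h_1,\ldots$, where $P(h_m,h_n)$ is the part of degree $n-m$ of the graded ring $k[x,y]/(xy)$, with $x$ and $y$ of degree one. Let $c_n$ be the cone of $x+y:h_n\to h_{n+1}$. Let $N=\coprod_{n\geq0}\uk$, with objects $e_n$, and let $c:N\to P$ send $e_n$ to $c_n$.

The module $\colim_j h_{n+j}$, formed along $x+y$, is right orthogonal to all $c_m$. The cone of the map from $h_n$ to it lies in the localizing subcategory generated by the $c_m$. So in the cofiber of $c$ all the $h_n$ become isomorphic, and their endomorphisms form the degree zero part of $(k[x,y]/(xy))[(x+y)^{-1}]$, which is $k\times k$. Thus this cofiber is $\uk\times\uk$, and $h_0$ maps to $(k,k)$.

Put $\Pi=P\amalg_N(\Gamma\otimes N)$. The cofiber of $\Gamma\otimes N\to\Pi$ is a quotient functor $(q_1,q_2):\Pi\to\uk\times\uk$. Let $O$ be its kernel, $Z$ the kernel of $q_1$, and $\pi$ the restriction of $q_2$. Then $O\to Z\to\uk$ and $Z\to\Pi\to\uk$ are exact.

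Let $L$ be localizing. Replacing $L$ by $L(-\otimes A)$, it suffices to show that $L(Z)=0$. Since $q_1(h_0)=k$, this means that $h_0:\uk\to\Pi$ is inverted by $L$. As $L(\Pi)$ is the cofiber of $L(c)$, we must show that $L$ inverts
$$\varphi:N\too P\,,\qquad e_0\mapsto h_0\,,\quad e_{n+1}\mapsto c_n\,.$$

Let $\iota:N\to P$ send $e_n$ to $h_n$, and let $r:P\to N$ be the retraction which kills $x$ and $y$. Let $F_n$ be the subfunctor of $\id_P$ which sends $h_m$ to itself for $m\geq n$ and to $0$ for $m<n$. The sums in the exact sequence of bimodules
$$0\too\bigoplus_{n\geq1}F_n\too\bigoplus_{n\geq0}F_n\too\bigoplus_{n\geq0}F_n/F_{n+1}\too0$$
are finite on each object, so they belong to $\rep(P,P)$. The last term is $\iota r$. Hence $[\iota r]=[F_0]=[\id_P]$, and $L(r)$ is invertible.

Finally, $r\varphi$ fixes $e_0$ and sends $e_{n+1}$ to $e_{n+1}\oplus e_n[1]$. Its two composites with the functor $e_n\mapsto e_0\oplus\cdots\oplus e_n$ are of the form $\id\oplus F\oplus F[1]$. So $L(r\varphi)$ is invertible as well.
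\end{proof}

For every localizing $L$ we now have natural equivalences
\begin{equation}\label{eq:shift}
L(S\otimes A)\simeq L(A)[1]\,,\qquad L(O\otimes A)\simeq L(A)[-1]\,.
\end{equation}
In particular the generators $\U(T)$ of $\Mot$, with $T\in\Dg_\kappa$, are closed under shifts. A map of motives is therefore invertible if it induces bijections on all the groups $\Hom(\U(T),-)$.

Using Theorem~\ref{thm:Thomason}, we fix an object $\zeta:\uk\to Z$ with $\pi(\zeta)\simeq k\oplus k[1]$.

\subsection{Chains}
\begin{proposition}\label{prop:chains}
Let $L$ be a localizing functor on $\Dg$ with cocomplete target. If $L$ preserves the colimits of chains of fully-faithful functors, then it preserves all directed colimits. The same holds on $\Dg_\kappa$, for chains of length less than $\kappa$ and $\kappa$-small directed colimits.
\end{proposition}
\begin{proof}
Let $(A_\alpha)$ be an arbitrary chain. Define a chain $(B_\alpha)$ over it by $B_0=A_0$ and $B_{\alpha+1}=\Cyl(B_\alpha\to A_{\alpha+1})$. Since exact sequences are stable under filtered colimits, every $B_\alpha\to A_\alpha$ is a quotient functor and the kernels $N_\alpha$ form a chain. The chains $(B_\alpha)$ and $(N_\alpha)$ consist of fully-faithful functors. As $L(A_\alpha)$ is the cofiber of $L(N_\alpha)\to L(B_\alpha)$, the functor $L$ preserves the colimit of $(A_\alpha)$.

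By Iwamura's lemma, an infinite directed set is the union of a chain of directed subsets of smaller cardinality. We conclude by induction on the cardinality. In the second case all the constructions stay in $\Dg_\kappa$, because $\kappa$ is regular.
\end{proof}

\section{Injective dg categories}
Here we characterize fibrations in three ways, construct injective resolutions, and prove the continuity property on which the main theorem rests.

\subsection{Fibrations}
Let $I$ be a set of representatives for the fully-faithful functors in $\Dg_\kappa$. A \emph{cofibration} is a retract of a transfinite composition of cobase changes of elements of $I$. By Lemma~\ref{lem:ff}, cofibrations are fully-faithful and $I$ is stable under pushout products. Since $\otimes$ preserves colimits in each variable, cofibrations are stable under pushout products too. Every object of $\Dg_\kappa$ is cofibrant.

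Given $i:A\to A'$ and $p:X\to Y$, consider the functor
$$\langle i,p\rangle:\rep(A',X)\too\rep(A,X)\times_{\rep(A,Y)}\rep(A',Y)\,.$$
The objects of its target are the lifting problems of $i$ against $p$, and its essential image consists of the solvable ones. Its kernel is $\rep(A'/A,\ker(p))$, and $\langle j,\langle i,p\rangle\rangle\simeq\langle j\square i,p\rangle$.

\begin{definition}
A functor $p$ is a \emph{fibration} if $s\oplus s[1]$ is solvable for every lifting problem $s$ of an element of $I$ against $p$. An object $X$ is \emph{injective} if $X\to0$ is a fibration.
\end{definition}

Fibrations are stable under base change, so their kernels are injective.

\begin{lemma}\label{lem:quotient}
Every fibration $p:X\to Y$ is a quotient functor.
\end{lemma}
\begin{proof}
Let $\bar p:X/\ker(p)\to Y$ be the induced functor on the Verdier quotient. Using $0\to\uk$, we see that $y\oplus y[1]$ is in the image for all $y$. It remains to prove that $\bar p$ is fully-faithful on homotopy categories.

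Let $g:px\to px'$ be a morphism. Let $A_2$ be the $k$-linear category with two objects and one arrow between them, and $f:\uk\amalg\uk\to A_2$ the inclusion of the objects. The data $(x,x',g)$ form a lifting problem of $f$ against $p$. By composition with $\Cyl(f)\to A_2$ we get a lifting problem $s$ of $\uk\amalg\uk\to\Cyl(f)$, which lies in $I$.

Let $G:\Cyl(f)\to X$ solve $s\oplus s[1]$. Then $G$ sends the kernel of the quotient functor $\Cyl(f)\to A_2$ into $\ker(p)$. The induced functor on quotients sends the arrow of $A_2$ to a morphism $x\oplus x[1]\to x'\oplus x'[1]$ of $X/\ker(p)$ lying over $g\oplus g[1]$. Its component $x\to x'$ lifts $g$. So $\bar p$ is full.

It is also conservative, having zero kernel, and faithfulness follows by a standard argument. Suppose that $u:x\to x'$ is sent to zero. Then $x'\to\mathrm{cone}(u)$ acquires a retraction in $Y$. Lifting it, we find that $x'\to\mathrm{cone}(u)$ is a split monomorphism, so $u=0$.
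\end{proof}

\begin{proposition}\label{prop:fib}
The following conditions on $p:X\to Y$ are equivalent:
\begin{itemize}
\item[(1)] $p$ is a fibration;
\item[(2)] $\langle i,p\rangle$ is a quotient functor for every $i\in I$;
\item[(3)] $p$ has the right lifting property against the set $Z\otimes I=\{Z\otimes i\}_{i\in I}$.
\end{itemize}
If they hold, $\langle i,p\rangle$ is a fibration for every cofibration $i$.
\end{proposition}
\begin{proof}
$(1)\Leftrightarrow(2)$: If $p$ is a fibration, so is $\langle i,p\rangle$, because $I$ is stable under pushout products. Now apply Lemma~\ref{lem:quotient}. The converse follows from Theorem~\ref{thm:Thomason}.

$(1)\Rightarrow(3)$: The kernel $N$ of $p$ is injective. By (2) applied to $N\to0$, the functor $\K(\rep(-,N))$ is localizing on $\Dg_\kappa$. For $i:A\to A'$ in $I$, the quotient functor $\langle Z\otimes i,p\rangle$ has kernel $\rep(Z\otimes(A'/A),N)$, whose $K$-theory vanishes by Proposition~\ref{prop:Z}. So it is essentially surjective by Theorem~\ref{thm:Thomason}.

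$(3)\Rightarrow(1)$: View a lifting problem as a morphism of arrows $s:i\to p$. Then $s\oplus s[1]$ is the composite
$$i\xrightarrow{\ \zeta\otimes i\ }Z\otimes i\xrightarrow{\ \pi\otimes i\ }i\xrightarrow{\ s\ }p\,.$$
It is solvable because the composite of the last two morphisms is.

Finally, let $i$ be a cofibration and $j\in I$. Then $(Z\otimes j)\square i=Z\otimes(j\square i)$ is a retract of a transfinite composition of cobase changes of elements of $Z\otimes I$. Hence $\langle i,p\rangle$ satisfies (3).
\end{proof}

\subsection{Injective resolutions}\label{sub:resolution}
For $B\in\Dg$, let $B^\kappa$ be the category of $\kappa$-compact objects of $\cD(B)$. Using $\pi\otimes B:Z\otimes B\to B$, put
$$D(B)=B\amalg_{Z\otimes B}(Z\otimes B^\kappa)\,.$$
Let $(B_\alpha)_{\alpha\leq\kappa}$ be the chain with $B_0=B$ and $B_{\alpha+1}=D(B_\alpha)$, and let $R_\kappa(B)$ be its last term.

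\begin{proposition}\label{prop:resolution}
The functor $B\to R_\kappa(B)$ is a fully-faithful motivic equivalence, and $R_\kappa(B)$ is injective.
\end{proposition}
\begin{proof}
The functor $B\to D(B)$ is fully-faithful with quotient $Z\otimes(B^\kappa/B)$, whose motive is zero. This gives the first claim.

Let $i:A\to A'$ be in $I$. A functor $A\to R_\kappa(B)$ comes from some $F:A\to B_\alpha$ with $\alpha<\kappa$. The restriction $i^*a'$ of an object of $A'$ is a $\kappa$-compact $A$-module, so $F'=F_!i^*$ is a functor $A'\to B_\alpha^\kappa$ extending $F$. The composite of $\zeta\otimes F'$ with $Z\otimes B_\alpha^\kappa\to B_{\alpha+1}$ restricts on $A$ to $\pi(\zeta)\otimes F\simeq F\oplus F[1]$.
\end{proof}

\begin{remark}\label{rk:kappa}
No non-zero $X\in\Dg$ is injective for all $\kappa$. Indeed, let $x\neq0$ and let $\mu$ be a cardinal. An extension of $x\oplus x[1]:\uk\to X$ to the category formed by the modules $k$ and $k^{(\mu)}$ produces $\mu$ non-zero orthogonal idempotents in the homotopy category of $X$. This is impossible for large $\mu$.
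\end{remark}

\subsection{Continuity}
For $B\in\Dg$, write $B^\simeq$ for the space of objects and $\mathcal K(B)=\Omega^\infty\K(B)$. The natural map $B^\simeq\to\mathcal K(B)$ is compatible with direct sums and surjective on $\pi_0$.

\begin{lemma}\label{lem:lift}
For every quotient functor $q:B\to C$, the map
$$B^\simeq\too C^\simeq\times_{\mathcal K(C)}\mathcal K(B)$$
is surjective on $\pi_0$.
\end{lemma}
\begin{proof}
Consider a point of the target, lying over $c\in C$. The class $[c]$ comes from $K_0(B)$, so by Theorem~\ref{thm:Thomason} we may assume that $c=q(b)$. Our point then lies in the fiber of $\mathcal K(B)\to\mathcal K(C)$ over $q(b)$. Addition of $b$ identifies $\mathcal K(\ker(q))$ with this fiber. Choose an object $n\in\ker(q)$ in the corresponding component. Then $b\oplus n$ maps to the component of the given point.
\end{proof}

Fix an injective $X$ and put $H(A)=\K(\rep(A,X))$. By Proposition~\ref{prop:fib} and Lemma~\ref{lem:quotient}, $\rep(-,X)$ sends cofibrations to quotient functors. So every cofibration $A\to A'$ gives a fiber sequence
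$$H(A'/A)\too H(A')\too H(A)\,,$$
and $H$ sends pushouts along cofibrations to pullbacks. For $T$ cofibrant, the functor $H(-\otimes T)$ is localizing on $\Dg_\kappa$.

\begin{proposition}\label{prop:continuity}
Let $\lambda$ be a limit ordinal and $(T_\alpha)_{\alpha\leq\lambda}$ a chain of cofibrations between cofibrant objects. Then $H(T_\lambda)\to\lim_{\alpha<\lambda}H(T_\alpha)$ is an equivalence.
\end{proposition}
\begin{proof}
We argue by induction on $\lambda$, for all chains at once. Let $\Delta(T_\bullet)$ be the fiber of the map. We first show that $\pi_0\Delta(T_\bullet)=0$. Put
$$C_\alpha=T_\lambda\amalg_{T_\alpha}(\Gamma\otimes T_\alpha)\,.$$
These objects are cofibrant and form a chain with $C_\lambda=\Gamma\otimes T_\lambda$. The functor $C_\alpha\to C_{\alpha+1}$ is a cobase change of $(\uk\to\Gamma)\square(T_\alpha\to T_{\alpha+1})$, hence a cofibration. Since $H(\Gamma\otimes T_\alpha)=0$, we have
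$$H(C_\alpha)\simeq\fib\big(H(T_\lambda)\to H(T_\alpha)\big)\,,\qquad\text{so}\qquad\lim_{\alpha<\lambda}H(C_\alpha)\simeq\Delta(T_\bullet)\,.$$

Let $\xi$ be a point of $\Omega^\infty\Delta(T_\bullet)$. For $\alpha<\lambda$, let $V_\alpha$ be the fiber of
$$\Map(C_\alpha,X)=\rep(C_\alpha,X)^\simeq\too\Omega^\infty H(C_\alpha)$$
over the image of $\xi$. We observe three things.
\begin{itemize}
\item[-] The space $V_0$ is non-empty.
\item[-] Each map $V_{\alpha+1}\to V_\alpha$ is surjective on $\pi_0$. It is a base change of the map of Lemma~\ref{lem:lift} for the quotient functor $\rep(C_{\alpha+1},X)\to\rep(C_\alpha,X)$.
\item[-] For a limit ordinal $\beta<\lambda$ we have $V_\beta\simeq\lim_{\alpha<\beta}V_\alpha$, by the induction hypothesis applied to $(C_\alpha)_{\alpha\leq\beta}$.
\end{itemize}
By transfinite induction along this tower, $\lim_{\alpha<\lambda}V_\alpha$ is non-empty. So $\xi$ comes from a point of $\lim_{\alpha<\lambda}\Map(C_\alpha,X)=\Map(C_\lambda,X)$. But the map from this space to $\Omega^\infty\Delta(T_\bullet)$ factors through $\Omega^\infty H(\Gamma\otimes T_\lambda)$, which is contractible. Hence $\pi_0\Delta(T_\bullet)=0$.

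This applies equally to the chains $S^{\otimes n}\otimes T_\bullet$ and $O^{\otimes n}\otimes T_\bullet$. By the contravariant form of \eqref{eq:shift}, their fibers are $\Delta(T_\bullet)[-n]$ and $\Delta(T_\bullet)[n]$. So all homotopy groups of $\Delta(T_\bullet)$ vanish.
\end{proof}

\section{Closed symmetric monoidal structure}
We first prove that injective dg categories compute internal Homs of motives. The model structure is then a consequence.

\subsection{Internal Homs}
Since $\U$ is symmetric monoidal, evaluation induces a natural map
\begin{equation}\label{eq:closed}
\U(\rep(A,X))\too\uHom(\U(A),\U(X))\,.
\end{equation}
Applying $\RHom(\U(\uk),-)$, we obtain a natural map
$$\theta_{A,X}:\K(\rep(A,X))\too\RHom(\U(A),\U(X))$$
which sends $[F]$ to $\U(F)$.

\begin{theorem}\label{thm:closed}
If $A$ is cofibrant and $X$ is injective, then $\theta_{A,X}$ and the map \eqref{eq:closed} are equivalences.
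\end{theorem}
\begin{proof}
\emph{Step 1: the functor $H=\K(\rep(-,X))$ is represented on $\Dg_\kappa$ by a motive.}
It is localizing on $\Dg_\kappa$. By Propositions~\ref{prop:continuity} and \ref{prop:chains}, it sends $\kappa$-small directed colimits in $\Dg_\kappa$ to limits. Let $M\in\mathcal P$ be its restriction to compact objects. Every object of $\Dg_\kappa$ is a $\kappa$-small directed colimit of compact ones, so $H\simeq\widehat M$ on $\Dg_\kappa$. By Lemma~\ref{lem:small}, $\widehat M$ is localizing on all of $\Dg$. Thus $M\in\Mot$ and
$$\RHom(\U(T),M)\simeq H(T)\qquad(T\in\Dg_\kappa)\,.$$
Under this identification, $\theta$ is induced by a map $v:M\to\U(X)$.

\smallskip
\emph{Step 2: the map $v$ is invertible.}
Write $X$ as a $\kappa$-filtered colimit of objects $X_j\in\Dg_\kappa$. The image of $\id_X$ under
$$\Map(X,X)=\lim_j\Map(X_j,X)\too\lim_j\Omega^\infty H(X_j)=\Omega^\infty\widehat M(X)$$
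is a map $u:\U(X)\to M$. For every $F:T\to X$ with $T\in\Dg_\kappa$, we have
$$u\circ\U(F)=[F]\qquad\text{and}\qquad v\circ[F]=\U(F)\,.$$
Every element of $\Hom(\U(T),M)=K_0(\rep(T,X))$ is of the form $[F]$. So $uv$ acts as the identity on this group. By Lemma~\ref{lem:small}, every map $\U(T)\to\U(X)$ factors through some $\U(X_j)\to\U(X)$. So $vu$ acts as the identity on $\Hom(\U(T),\U(X))$. Hence $v$ is invertible, and $\theta_{A,X}$ is an equivalence for $A\in\Dg_\kappa$.

\smallskip
\emph{Step 3: arbitrary cofibrant objects.}
A cofibrant $A$ is a retract of the last term of a chain of cofibrations which starts at $0$ and has successive quotients in $\Dg_\kappa$. We show by induction that $\theta$ is an equivalence along this chain. At successor ordinals we use Step~2 and the fiber sequences of $H$. At limit ordinals we use Proposition~\ref{prop:continuity}.

\smallskip
\emph{Step 4: the map \eqref{eq:closed}.}
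By Proposition~\ref{prop:fib}, $\rep(A,X)$ is injective. For $T\in\Dg_\kappa$, the object $T\otimes A$ is cofibrant. So the maps $\theta$ identify the effect of \eqref{eq:closed} on $\Hom(\U(T),-)$ with the adjunction isomorphism
$$K_0\big(\rep(T,\rep(A,X))\big)\simeq K_0\big(\rep(T\otimes A,X)\big)\,.$$
Therefore \eqref{eq:closed} is invertible.
\end{proof}

\subsection{The model structure}
\begin{theorem}\label{thm:model}
The cofibrations, the fibrations and the motivic equivalences form a proper symmetric monoidal model structure on $\Dg$. The sets $I$ and $Z\otimes I$ generate its cofibrations and its trivial cofibrations.
\end{theorem}
\begin{proof}
The retract and two-out-of-three axioms are clear. By the small object argument and Proposition~\ref{prop:fib}, the sets $I$ and $Z\otimes I$ generate two weak factorization systems, and the right class of the second consists of the fibrations. The elements of $Z\otimes I$ are cofibrations whose quotients have zero motive. So the left class of the second system consists of cofibrations which are motivic equivalences.

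We claim that $p$ has the right lifting property against $I$ if and only if it is a fibration and a motivic equivalence. Put $N=\ker(p)$. In both cases $p$ is a fibration, hence a quotient functor, so it is a motivic equivalence exactly when $\U(N)=0$.

Suppose that $p$ has the lifting property. Then every $F:T\to N$ with $T\in\Dg_\kappa$ extends to $\Gamma\otimes T$, so $\U(F)=0$. By Theorem~\ref{thm:closed} every map $\U(T)\to\U(N)$ is of this form, so $\U(N)=0$.

Conversely, suppose that $p$ is a fibration with $\U(N)=0$, and let $i:A\to A'$ be in $I$. The kernel $\rep(A'/A,N)$ of the quotient functor $\langle i,p\rangle$ has zero $K$-theory by Theorem~\ref{thm:closed}. So $\langle i,p\rangle$ is essentially surjective by Theorem~\ref{thm:Thomason}. This proves the claim.

Now let $j$ be a cofibration and a motivic equivalence, and factor it as $pj'$ using the second system. By the claim $j$ lifts against $p$, so $j$ is a retract of $j'$. This establishes the model structure.

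The unit is cofibrant. The pushout product axiom follows from Lemma~\ref{lem:ff} and the formula $(Z\otimes i)\square j=Z\otimes(i\square j)$. Left properness holds because a cobase change of a cofibration is fully-faithful with the same quotient. Right properness holds because a base change of a fibration is a quotient functor with the same kernel.
\end{proof}

\section{Quillen models}
We now work in the ordinary category $\dgcat$. A dg functor is still called fully-faithful if it induces quasi-isomorphisms on the complexes of morphisms. A \emph{relative dg cell} is a transfinite composition of cobase changes of the generating cofibrations of the Morita model structure \cite[\S2.1]{CT}. Let $I^s$ be a set of representatives for the fully-faithful relative dg cells between $\kappa$-small dg cells. Every element of $I$ is represented by an element of $I^s$.

\subsection{The motivic model structure}
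Over a general ring, pushouts along Morita cofibrations need not be homotopy invariant. The next lemma removes this difficulty for $I^s$. The decomposition in its proof is close to the interval cofibrancy theorem of Berger and Moerdijk \cite{BM}.

\begin{lemma}\label{lem:strict}
Let $A\to B$ be in $I^s$, let $A\to X$ be any dg functor, and let $Y=X\amalg_AB$ in $\dgcat$. Then $X\to Y$ is fully-faithful, and $B/A\to Y/X$ is an equivalence in $\Dg$. Hence $\U$ sends this square to a pushout.
\end{lemma}
\begin{proof}
As a graded category, $B$ is obtained from $A$ by adding new objects and then freely adding a well-ordered set $V$ of arrows. The differential of each arrow involves only smaller arrows. The same data build $Y$ from $X$. Call the objects of $A$ and $X$ old, and let $A'\subset B$ and $X'\subset Y$ be the full subcategories on them.

An \emph{excursion} is a non-empty composable word in $V$ whose intermediate objects are all new. Compare words by the multiset order on their letters, which is well-founded. The differential of an excursion involves only smaller excursions.

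The graded category $A'$ is obtained from $A$ by freely adding the excursions with both ends old, and likewise for $X'$ and $X$. So $A\to A'$ is a relative dg cell and $X'=X\amalg_AA'$. Since $A\to B$ is fully-faithful, $A\to A'$ is a trivial cofibration of the Morita model structure. Hence so is $X\to X'$, and $X\to Y$ is fully-faithful.

Let $t$ be a new object. Consider the submodule $J_t\subset Y(-,t)$ spanned by the morphisms which factor through an old object. It is semi-free, with basis the excursions from an old object to $t$. So it lies in the localizing subcategory generated by the old objects. The quotient $Y(-,t)/J_t$ vanishes on old objects. It therefore computes the morphisms to $t$ in the Verdier quotient.

Thus $Y/X$ is represented by the dg category whose objects are the new ones, and whose morphisms have as basis the words in $V$ meeting no old object. The same description holds for $B/A$.
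\end{proof}

We use Smith's theorem in the following form \cite[\S A.2.6]{HTT}. Let $J$ be a set of morphisms in a locally presentable category. Let $W$ be a class of morphisms which contains the isomorphisms, satisfies two-out-of-three, and is closed under filtered colimits. Suppose that:
\begin{itemize}
\item[(a)] $W$ is generated by a set under filtered colimits;
\item[(b)] $W$ is stable under pushout along cobase changes of elements of $J$;
\item[(c)] $W$ contains every morphism with the right lifting property against $J$.
\end{itemize}
Then there is a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $J$.

\begin{theorem}\label{thm:Quillen}
There is a left proper combinatorial model structure on $\dgcat$ whose weak equivalences are the motivic equivalences and whose cofibrations are generated by $I^s$. The functor $\U$ identifies its underlying $\infty$-category with $\Mot$. Its fibrant objects are the injective Morita fibrant dg categories.
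\end{theorem}
\begin{proof}
\emph{Existence.} Condition (b) follows from Lemma~\ref{lem:strict}. For a dg functor $p:X\to Y$, let $c(p)$ be the cofiber of $\U(p)$. The arrow $p$ is the $\kappa$-filtered union of its restrictions $p':A\to B$ to $\kappa$-small dg subcategories. So $c(p)=\colim c(p')$, and each $c(p')$ is $\kappa$-compact.

If $c(p)=0$, every $p'$ starts an increasing sequence $p'_0\subset p'_1\subset\cdots$ in which all the maps $c(p'_n)\to c(p'_{n+1})$ are zero. Its union is a motivic equivalence. So the $\kappa$-small motivic equivalences are cofinal among the $p'$, which proves (a).

Suppose that $p$ has the right lifting property against $I^s$. Given $p':A\to B$, choose a $\kappa$-small dg cell $\tilde A$ with a quasi-equivalence to $A$. Factor $\tilde A\to\Cyl(\tilde A\to B)$ as a $\kappa$-small relative dg cell $\tilde A\to C$ followed by a quasi-equivalence. Then $\tilde A\to C$ is in $I^s$, and $C\to B$ is a motivic equivalence. A lift $C\to X$ shows that $c(p')\to c(p)$ factors through $c(C\to B)=0$. Hence every map from a $\kappa$-compact motive to $c(p)$ is zero, so $c(p)=0$. This proves (c).

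\smallskip
\emph{The homotopy theory.} Let $\mathcal M$ be the underlying $\infty$-category. It is presentable and pointed, and $\gamma:\Dg\to\mathcal M$ is the localization at the motivic equivalences. The functor $\gamma$ preserves filtered colimits, since these preserve weak equivalences.

An exact sequence in $\Dg_\kappa$ is represented by the pushout of an element $A\to B$ of $I^s$ along $A\to0$, by Lemma~\ref{lem:strict}. By left properness, $\gamma$ sends it to a cofiber sequence. By Lemma~\ref{lem:small}, the same holds for all exact sequences.

The functors $S\otimes-$ and $O\otimes-$ descend to commuting endofunctors of $\mathcal M$. The first is the suspension functor, and by Proposition~\ref{prop:Z} the suspension of the second is the identity. So $\mathcal M$ is stable.

The universal property of $\U$ now gives a colimit preserving functor $G:\Mot\to\mathcal M$ with $G\U\simeq\gamma$. That of $\gamma$ gives $\bar\U:\mathcal M\to\Mot$ with $\bar\U\gamma\simeq\U$, and shows that $G\bar\U\simeq\id$. The functor $\U$ preserves coproducts and, by Lemma~\ref{lem:strict}, pushouts along cofibrations. So $\bar\U$ preserves colimits, and $\bar\U G\U\simeq\U$ implies $\bar\U G\simeq\id$.

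\smallskip
\emph{Fibrant objects.} Let $X$ be fibrant. A perfect $X$-module is induced from a perfect module $m$ over some $\kappa$-small dg cell $A$ mapping to $X$. There is a Morita equivalence $A\to A'$ in $I^s$ such that $m$ becomes representable over $A'$. Extending $A\to X$ to $A'$, we see that the given module is representable up to quasi-isomorphism. So $X$ is Morita fibrant. The elements of $Z\otimes I$ are represented by trivial cofibrations in $I^s$, so $X$ is injective.

Conversely, let $X$ be injective and Morita fibrant. The elements of $I^s$ have cofibrant domains, so the generating trivial cofibrations can be chosen with cofibrant domains \cite[Corollary~2.7]{Barwick}. Such a map $j$ is a Morita cofibration between Morita cofibrant objects. Its image in $\Dg$ is a trivial cofibration of Theorem~\ref{thm:model}, since the cell attachments involved are homotopy pushouts. So every dg functor to $X$ extends along $j$ in the Morita homotopy category. It then extends strictly, by the homotopy extension property \cite[Proposition~A.2.3.1]{HTT}.
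\end{proof}

This completes the proof of Theorem~\ref{thm:intro1}.

\subsection{The underived tensor product}
The underived tensor product on $\dgcat$ has as internal Hom the dg category $\Fun(A,B)$ of dg functors and graded natural transformations. Below, a $k$-algebra is viewed as a dg category with one object.

\begin{lemma}\label{lem:KS}
Let $R$ be $k$ or $k\times k$, and let $\chi:E\to R$ be a dg functor inducing an isomorphism on $K_0$. For all objects $a,b$ of $E$ and every maximal ideal $\mathfrak m$ of $k$, the map $E(a,b)^0\to R/\mathfrak mR$ is surjective.
\end{lemma}
\begin{proof}
Let $E'$ be the category with the objects of $E$ and the images of these maps as morphisms. It is linear over the field $k/\mathfrak m$, with finite dimensional spaces of morphisms. All objects have the same class in $K_0(E)$, hence in $K_0(E')$. By the Krull--Schmidt theorem they are isomorphic in $E'$.

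So $E'$ is equivalent to a subalgebra $\Lambda\subset R/\mathfrak mR$. The surjection $K_0(E)\to K_0(R/\mathfrak mR)$ factors through $K_0(\Lambda)$. The only possible proper subalgebra is the diagonal of $k/\mathfrak m\times k/\mathfrak m$, and its $K_0$ has rank one. Hence $\Lambda=R/\mathfrak mR$.
\end{proof}

\begin{theorem}\label{thm:nogo}
No model structure on $\dgcat$ whose weak equivalences are the motivic equivalences satisfies the pushout product axiom for the underived tensor product.
\end{theorem}
\begin{proof}
Suppose that there is one. Choose a cofibrant resolution $Q\to\uk$ and a cylinder $Q\amalg Q\to J\to Q$. Let $\chi:J\to\uk$ be the composite, and $q_0,q_1\in J$ the two copies of some object of $Q$.

Let $X$ be fibrant with $\U(X)=0$. We claim that $\id_x=0$ for every $x\in X$. By the pushout product axiom,
$$\Fun(J,X)\too\Fun(Q,X)\times\Fun(Q,X)$$
is a trivial fibration. Let $\alpha:J\to X$ be the composite of $\chi$ with $x:\uk\to X$. Scalar multiplication on the two restrictions of $\alpha$ defines a dg functor from $k\times k$ to the target. By base change we get a trivial fibration $E\to k\times k$, and $\alpha$ is an object of $E$.

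Let $\mathfrak m$ be a maximal ideal. By Lemma~\ref{lem:KS}, $\alpha$ has a natural endomorphism of degree zero whose components at $q_0$ and $q_1$ are scalars $a$ and $b$ with $a-b\notin\mathfrak m$. By the same lemma, there is $v\in J(q_0,q_1)^0$ with $\chi(v)\notin\mathfrak m$. Naturality with respect to $v$ gives
$$(a-b)\,\chi(v)\,\id_x=0\,.$$
So the annihilator of $\id_x$ lies in no maximal ideal, which proves the claim.

Now let $Y$ be a fibrant resolution of $\uk$, and factor $\emptyset\to Y$ as a weak equivalence followed by a fibration $X\to Y$. By the claim, all complexes of morphisms of $X\times_YX$ vanish, so its motive is zero. But $X\times_YX$ is a homotopy pullback, so by Theorem~\ref{thm:Quillen} its motive is $\U(\uk)[-1]$. This contradicts $K_0(k)\neq0$.
\end{proof}

\section{Applications}

\subsection{Non-connective $K$-theory}
\begin{corollary}\label{cor:Hom}
For all $A\in\Dg_\kappa$ and $B\in\Dg$, there are natural equivalences
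\begin{align*}
\uHom(\U(A),\U(B))&\simeq\U(\rep(A,R_\kappa(B)))\,,\\
\RHom(\U(A),\U(B))&\simeq\K(\rep(A,R_\kappa(B)))\,.
\end{align*}
In particular, every map $\U(A)\to\U(B)$ is induced by a functor $A\to R_\kappa(B)$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:resolution} with Theorem~\ref{thm:closed}.
\end{proof}

Since $\kappa$ is arbitrary and $\U$ is essentially surjective, this covers every pair of motives. Motives are also the only obstruction to extending functors with injective target.

\begin{corollary}
Let $i:A\to A'$ be a cofibration between cofibrant objects, and let $X$ be injective. A functor $F:A\to X$ extends along $i$ if and only if $\U(F)$ extends along $\U(i)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:Thomason} to the quotient functor $\rep(A',X)\to\rep(A,X)$, and identify the Grothendieck groups by Theorem~\ref{thm:closed}.
\end{proof}

\subsection{Kontsevich's description of motives}
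\begin{corollary}\label{cor:Kontsevich}
Consider the category whose objects are the cofibrant injective dg categories, whose groups of morphisms are the $K_0(\rep(A,B))$, and whose composition is the tensor product of bimodules. The functor $\U$ induces an equivalence between this category and the homotopy category of $\Mot$. The corresponding spectra of morphisms are the $\K(\rep(A,B))$.
\end{corollary}
\begin{proof}
Full faithfulness and the last assertion are Theorem~\ref{thm:closed}. Every motive is the motive of a dg category by Theorem~\ref{thm:Quillen}, and of a cofibrant injective one by Theorem~\ref{thm:model}.
\end{proof}

\subsection{Filtered colimits}
\begin{corollary}\label{cor:universal}
Let $L$ be a localizing functor from $\Dg$ to a presentable stable $\infty$-category. Suppose that for every small dg category $A$ the map
$$\colim_{A'}L(A')\too L(A)$$
is an equivalence, where $A'$ runs over the full dg subcategories with finitely many objects. Then $L$ preserves all filtered colimits, and so factors uniquely through a colimit preserving functor on $\Mot$. If the target is presentably symmetric monoidal and $L$ is symmetric monoidal, so is the factorization.
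\end{corollary}
\begin{proof}
A chain $(T_\alpha)_{\alpha\leq\lambda}$ of fully-faithful functors is represented by thick subcategories of $\perf(T_\lambda)$, with unions at the limit ordinals. A finite set of objects of such a union lies in an earlier term. So the hypothesis implies that $L$ preserves the colimit of the chain. By Proposition~\ref{prop:chains}, $L$ preserves directed colimits, hence filtered ones. The remaining assertions are the universal properties of $\U$ from \cite{Duke,CT}, in the form given in \cite{BGT,BGT2,HSS}.
\end{proof}

\end{document}
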